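# Bounded exponents and a decision procedure for Hilbert's twenty-first problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantz and Steer bounded the splitting type of a semistable logarithmic connection on $\mathbb P^1$ and deduced sufficient conditions for a representation to be the monodromy of a Fuchsian system. We give a finite necessary and sufficient condition, valid in every rank: if a Fuchsian system exists, then one exists whose exponents have real parts bounded explicitly in terms of the rank and the number of poles. As a consequence, reducibility to Fuchsian form is decidable over number fields and over $\overline{\mathbb Q}$. Any such bound must be at least exponential in the rank. We also characterise, in terms of the monodromy alone, the representations realised by a Fuchsian system with diagonalisable residue at a given pole.

## 1. Introduction

Let $X=\{a_1,\dots,a_n\}\subset\mathbb P^1(\mathbb C)$ be nonempty, and choose the coordinate $z$ so that $\infty\notin X$. Let $\chi:\pi_1(\mathbb P^1\setminus X)\to GL_r(\mathbb C)$ have local monodromies $G_1,\dots,G_n$. Call $\chi$ *Fuchsian* if it is the monodromy of a system
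$$\frac{dy}{dz}=\sum_{j=1}^n\frac{A_j}{z-a_j}\,y,\qquad \sum_jA_j=0 .$$
The eigenvalues of the $A_j$ are the *exponents*. The Riemann–Hilbert problem asks which $\chi$ are Fuchsian.

A *realisation* of $\chi$ is a vector bundle $E$ on $\mathbb P^1$ with a connection that is logarithmic along $X$ and has monodromy $\chi$. It is *semistable* (*stable*) if each proper nonzero invariant subbundle has slope at most (less than) that of $E$. Fuchsian systems are the realisations on the trivial bundle, and they are semistable. Realisations correspond to $G_j$-invariant filtrations with arbitrary integer weights [D, GS], so there are infinitely many choices of weights to examine.

### Previous results

* The representation $\chi$ is Fuchsian if some $G_j$ is diagonalisable (Plemelj), if $r=2$ (Dekkers), or if $\chi$ is irreducible (Bolibruch, Kostov). Bolibruch found counterexamples and showed that the answer can depend on the position of $X$. See [AB].
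* Gantz and Steer [GS, Theorem 4.3.1] proved that $\chi$ is Fuchsian if it has a semistable realisation whose filtration at one pole is a full flag with weight gaps at least $(r-1)(n-2)$. They deduced that it suffices for some $G_j$ to have an eigenvector which is cyclic for $\chi$.
* Bolibruch [B] proved that a stable realisation suffices; see also [BMM]. Vyugin [V] gave algorithmic tests for the existence of a stable realisation, which is sufficient, and of a semistable one, which is necessary. Neither condition is equivalent to being Fuchsian.
* Complete answers are known in rank three [AB] and rank four [Gl].
* In arbitrary rank, Compoint and Corel [CC] give procedures for searching the infinite set of realisations. Lee and Pomeransky [LP] treat reduction to the more special *normalised* Fuchsian form. Lauder [La] posed the *Fuchsian basis problem*: give an algorithm that either brings a regular singular system to Fuchsian form or correctly declares this impossible.

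To my knowledge, neither a bound on the weights that need to be tried nor a terminating test was known in arbitrary rank.

### New results

**Theorem 1.** Put
$$N(r,n)=2^{(nr)^{3nr^2}}.$$
If $\chi$ is Fuchsian, then it is the monodromy of a Fuchsian system with poles in $X$ whose exponents all satisfy $|\operatorname{Re}\lambda|\le N(r,n)$.

Thus $\chi$ is Fuchsian **if and only if** some invariant filtrations with integer weights in $[-N(r,n),N(r,n)]$ give the trivial bundle.

There is no hypothesis on $\chi$, and the bound is independent of $\chi$ and of the position of $X$.

**Theorem 2.** Let $F$ be a number field or $\overline{\mathbb Q}$. There is an algorithm which, given $A\in M_r(F(z))$ and a finite nonempty set $X\subset\mathbb P^1(\overline{\mathbb Q})$ stable under $\operatorname{Gal}(\overline{\mathbb Q}/F)$, decides whether some $g\in GL_r(F(z))$ transforms $y'=Ay$ into a Fuchsian system with poles in $X$. If so, it finds such a $g$.

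This solves Lauder's problem over these fields. The next result shows that no polynomial bound is possible in Theorem 1.

**Theorem 3.** For every $X$ with $n\ge3$ and every $k\ge1$, there is a Fuchsian representation of rank $6k$ such that every Fuchsian system realising it has an exponent with $|\operatorname{Re}\lambda|\ge 2^{k-3}$.

We also sharpen the sufficient condition of Gantz and Steer to an equivalence. A *weighting* of $\chi$ consists of finite decreasing filtrations $F_j^b$ ($b\in\mathbb R$) of $\mathbb C^r$ by $G_j$-invariant subspaces. For a subquotient $W$ of $\chi$, with the induced filtrations, put
$$\operatorname{wt}(W)=\sum_{j,b}b\dim\operatorname{gr}_{F_j}^bW.$$
The weighting is *semistable* if $\operatorname{wt}(\mathbb C^r)=0$ and $\operatorname{wt}(W)\le0$ for every subrepresentation $W$.

**Theorem 4.** The following are equivalent.

1. $\chi$ is the monodromy of a Fuchsian system with $A_1$ diagonalisable.
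2. $\chi$ has a semistable realisation with diagonalisable residue at $a_1$.
3. $\chi$ has a semistable weighting such that $G_1$ is diagonalisable on $\operatorname{gr}_{F_1}\mathbb C^r$.

In particular, (1) does not depend on the position of $X$.

A full flag forces a diagonalisable residue. So (2)⇒(1) contains the solvability criterion of [GS, Theorem 4.3.1], with the gap hypothesis removed and the flag hypothesis weakened. Plemelj's theorem is the case of the trivial weighting. Bolibruch's stable criterion also follows: strict inequalities survive when $F_1$ is refined to a full flag with slightly perturbed weights.

Section 8 extends Theorem 1, with an inexplicit bound, to curves of any genus. I do not know whether the doubly exponential bound can be made singly exponential, and I make no claim that the algorithm is practical.

### Method

If the exponents of a Fuchsian system are very large, Diophantine approximation gives a short integer direction in which they can be lowered for a long time without losing semistability. The Gantz–Steer bound confines the resulting sequence of Schlesinger transforms to a space of finite type. A recurrence argument then shows that the sequence returns to the trivial bundle in bounded time.

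The sign-preserving use of Diophantine approximation follows Frank and Tardos [FT]. Bounding chains of varieties by dimension and Bézout's inequality follows Novikov and Yakovenko [NY]. Theorem 3 uses the monotonicity of exponents along a Jordan block, which underlies Bolibruch's counterexamples.

## 2. Lattices and shifts

Put $m=nr$. We use the following standard facts [D, GS].

All realisations of $\chi$ are algebraic, agree off $X$, and have the same generic fibre $V$, a differential module over $\mathbb C(z)$. At $a_j$ put
$$t=t_j=z-a_j,\qquad \mathcal O=\mathbb C[[t]],\qquad \widehat V=V\otimes\mathbb C((t)),\qquad \theta=-t\nabla_{d/dt}.$$
Then $\theta t=t(\theta-1)$. An $\mathcal O$-lattice $L\subset\widehat V$ is *logarithmic* if $\theta L\subset L$. Its *exponents* are the eigenvalues of $\theta$ on $L/tL$. For a Fuchsian system this operator is $A_j$.

A realisation is the same as a choice of a logarithmic lattice $L_j$ at each $a_j$. Its degree is the sum of its $m$ exponents. Subrepresentations correspond to differential submodules $W\subset V$, and hence to invariant subbundles $W\cap E$.

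Write $E\cong\bigoplus\mathcal O_{\mathbb P^1}(c_i)$ with $c_1\ge\dots\ge c_r$. The Gantz–Steer bound [GS, Theorem 3.2.1] says that a semistable realisation satisfies
$$c_i-c_{i+1}\le\max(n-2,0),\qquad\text{so}\qquad c_1-c_r\le m. \tag{1}$$

### Eigenbases

Fix one pole and a logarithmic lattice $L$ with exponents $\lambda_1,\dots,\lambda_r$. Let $V^\mu\subset\widehat V$ be the generalised $\mu$-eigenspace of $\theta$, so that $t^sV^\mu=V^{\mu-s}$. The following is a form of Levelt's normal form.

**Lemma 5.** Each generalised $\mu$-eigenvector in $L/tL$ lifts to $L\cap V^\mu$. Hence $L$ has a basis $e_i\in V^{\lambda_i}$, called an *eigenbasis*. For any eigenbasis, the vectors $t^{\lambda_i-\mu}e_i$ with $\lambda_i-\mu\in\mathbb Z$ form a basis of $V^\mu$. Those with $\lambda_i-\mu\ge0$ form a basis of $L\cap V^\mu$.

*Proof.* The eigenvalues of $\theta$ on $t^sL/t^{s+1}L$ are the $\lambda_i-s$. So the generalised $\mu$-eigenspaces of the $L/t^sL$ form a surjective inverse system which is eventually constant. Its limit is $L\cap V^\mu$. This proves the lifting statement and gives
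$$\dim (L\cap V^\mu)=\#\{i:\lambda_i-\mu\in\mathbb Z_{\ge0}\}.$$
The same count for the lattices $t^{-s}L$ gives $\dim V^\mu$. The listed vectors are independent and their number is correct. ∎

If $W\subset\widehat V$ is a $\theta$-stable $\mathbb C((t))$-subspace, the lifting statement shows that every eigenbasis of $W\cap L$ extends to an eigenbasis of $L$.

### Filtrations

Fix a $\mathbb Q$-linear map $\ell:\mathbb C\to\mathbb R$ with $\ell(1)=1$, for example $\operatorname{Re}$. Put
$$U=\bigoplus_{0\le\ell(\mu)<1}V^\mu .$$
By Lemma 5, the vectors $f_i=t^{w_i}e_i$, with $w_i=\lfloor\ell(\lambda_i)\rfloor$, form a basis of $U$, and
$$L=\bigoplus_i\mathcal O\,t^{-w_i}f_i. \tag{2}$$
This basis is adapted to the $\theta$-stable filtration $F^w=U\cap t^wL$.

Conversely, any finite $\theta$-stable decreasing $\mathbb Z$-filtration of $U$ defines a logarithmic lattice by (2), using any adapted basis. The operator $\theta$ on $L/tL$ is then the direct sum of the operators $\theta+w$ on $\operatorname{gr}^wU$.

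For $\ell=\operatorname{Re}$, the space $U$ at $a_j$ is identified with the representation space, compatibly with subrepresentations, and $G_j=\exp(2\pi\sqrt{-1}\,\theta)$. This is the correspondence of [GS], and the $w_i$ are its integer weights.

### Shifts

Call $u\in\mathbb Z^r$ *admissible* for $\lambda=(\lambda_i)$ if, whenever $\lambda_i-\lambda_l\in\mathbb Z$, the integers
$$\lambda_i-\lambda_l\quad\text{and}\quad(\lambda_i+u_i)-(\lambda_l+u_l)$$
have the same sign (negative, zero or positive). In that case put
$$L[u]=\bigoplus_i\mathcal O\,t^{-u_i}e_i .$$

**Lemma 6.**

(a) The lattice $L[u]$ is logarithmic, is independent of the eigenbasis, and has exponents $\lambda+u$. If $u'$ is admissible for $\lambda+u$, then $L[u][u']=L[u+u']$. In particular $L[u][-u]=L$.

(b) For each $\theta$-stable subspace $W\subset\widehat V$ there is an index set $I$ such that, for every admissible $u$, the exponents of $W\cap L[u]$ are $\lambda_i+u_i$ ($i\in I$).

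(c) Let $p\ge1$ be an integer and let $u\in\mathbb Z^r$ satisfy $|u_i|\le p$. Suppose that $\lambda_i-\lambda_l\notin\mathbb Z\cap[-2p,2p]$ whenever $u_i\ne u_l$. Then $u$ is admissible. For each value $v$ taken by the $u_i$, put
$$P_v(x)=\prod_{i:\,u_i\ne v}\ \prod_{s=0}^{2p-1}(x-\lambda_i+s).$$
Then
$$t^pL[u]=\{f\in L:\ P_v(\theta)f\in t^{p-v}L\text{ for all }v\}.$$

*Proof.* (a) By Lemma 5, the $\theta$-stable space $t^{-u_l}(L\cap V^{\lambda_l})$ is spanned by the vectors
$$t^{(\lambda_i+u_i)-(\lambda_l+u_l)}\cdot t^{-u_i}e_i\qquad(\lambda_i-\lambda_l\in\mathbb Z_{\ge0}).$$
By admissibility it lies in $L[u]$. It contains $t^{-u_l}e'_l$ for every eigenbasis $(e'_i)$. Hence $L[u]$ is logarithmic and, by symmetry, independent of the eigenbasis. The other assertions hold because $(t^{-u_i}e_i)$ is an eigenbasis of $L[u]$.

(b) Use an eigenbasis that extends one of $W\cap L$.

(c) Admissibility follows from $|u_i-u_l|\le2p$. The space $L/t^{2p}L$ has the basis $t^se_i$ ($0\le s<2p$) of generalised eigenvectors, with eigenvalues $\lambda_i-s$. Let $S_v$ be the span of those with $u_i=v$.

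By hypothesis, different $S_v$ have no eigenvalue in common. So each $S_v$ is $\theta$-stable, and $P_v$ is the characteristic polynomial of $\theta$ on the sum of the others. Thus $P_v(\theta)$ kills the other summands and is invertible on $S_v$. It preserves $t^{p-v}S_v$, which is the intersection of $S_v$ with $t^{p-v}L/t^{2p}L$.

The condition indexed by $v$ therefore says that the $S_v$-component of $f$ lies in $t^{p-v}S_v$. Together these conditions define $t^pL[u]$. ∎

A *labelled connection* is a logarithmic connection with an ordering of its exponents at each pole. This gives a vector $\lambda=(\lambda_{ji})\in\mathbb C^m$. If $u\in\mathbb Z^m$ is admissible at each pole, shifting all the lattices gives a labelled connection $E[u]$ with the same monodromy and exponents $\lambda+u$.

## 3. Recurrence to the trivial bundle

If $m=1$, the only exponent of a Fuchsian system is $0$. So assume $m\ge2$ and put
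$$Q=(2m)^m,\qquad K=Q^{\,m^{3(nr^2-1)}}.$$
Since $8\le Q\le2^{m^2}$, we have
$$8Q^2K\le Q^{\,3+m^{3nr^2-3}}\le Q^{\,m^{3nr^2-2}}\le N(r,n). \tag{3}$$

Fix $u\in\mathbb Z^m$ with coordinate sum zero, and suppose that $q=\|u\|_\infty$ satisfies $1\le q\le Q$. Call $\lambda$ *$k$-separated* if
$$\lambda_{ji}-\lambda_{jl}\notin\mathbb Z\cap[-2kq,2kq]\qquad\text{whenever }u_{ji}\ne u_{jl}.$$
This is a Zariski open condition. It implies that, for every integer $s$ with $|s|\le k$, the vector $su$ is admissible and $\lambda+su$ is $(k-|s|)$-separated.

**Proposition 7.** Let $E$ be a labelled connection of degree zero with $K$-separated exponents. Suppose that the connections $E[ku]$ are semistable for $0\le k\le K$ and that the bundle $E[Ku]$ is trivial. Then the bundle $E[ku]$ is trivial for some $0\le k<K$.

*Proof.* If $r=1$ or $n\le2$, this is immediate from (1). So assume $r\ge2$ and $n\ge3$. Then $m\ge6$, $r\le m/3$ and $n\le m/2$.

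**Step 1: a parameter space.** Call a rank $r$ bundle *bounded* if it has degree zero and $c_1\le m$. By (1), semistable connections of degree zero have bounded bundles. There are at most $(rm+1)^r\le Q$ bounded splitting types $c$. Fix a bundle $E_c$ of each type.

The logarithmic connections on $E_c$ form an affine space of dimension
$$h^0\big((\operatorname{End}E_c)(n-2)\big)\le\sum_{i,l}(m-c_l+n-1)=r^2(m+n-1)\le m^3/6 .$$
Let $\mathbb A_c$ be the product of this space with $\mathbb C^m$. Then $\dim\mathbb A_c\le7m^3/36$. The labelled connections on $E_c$ form a closed subset $M_c\subset\mathbb A_c$. It is defined by equations of degree at most $r$ and is finite over the space of connections. Put $M=\bigsqcup_cM_c$, and write $E_y$ for the labelled connection given by $y\in M$.

Let $g_c=\dim\operatorname{Aut}E_c=h^0(\operatorname{End}E_c)$. For a nonempty constructible set $Y\subset M$ put
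$$\delta(Y)=\max_c\big(\dim(Y\cap M_c)-g_c\big),$$
with $\dim\emptyset=-\infty$. If $Y$ is a union of isomorphism classes, then
$$-r^2\le\delta(Y)\le(n-2)r^2. \tag{4}$$
The upper bound holds because each twist by $\mathcal O_{\mathbb P^1}(1)$ raises $h^0$ of a rank $r^2$ bundle by at most $r^2$. For the lower bound, $Y$ contains an orbit of some $\operatorname{Aut}E_c$. Its stabiliser consists of horizontal automorphisms, so it acts faithfully on a nonsingular fibre and has dimension at most $r^2$.

**Step 2: equations for nontriviality.** For $y\in M_c$, $k\ge1$ and $d\in\mathbb Z$, consider the linear map
$$R_{k,d}(y):H^0\big(E_c(kqX-d\infty)\big)\longrightarrow\bigoplus_{j,v}L_j/t_j^{kq-v}L_j,\qquad f\longmapsto\big(P_{j,v}(\theta_j)(t_j^{kq}f)\big).$$
Here $L_j$ is the completed stalk of $E_c$ at $a_j$. The polynomial $P_{j,v}$ is that of Lemma 6(c) at $a_j$, for the shift $ku$ and $p=kq$.

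The source and target do not depend on $y$. The matrix of $\theta_j$ on $L_j/t_j^{2kq}L_j$ is an affine function of $y$. So the entries of $R_{k,d}$ are polynomials on $\mathbb A_c$ of degree at most $2rkq$. If $y$ is $k$-separated, Lemma 6(c) gives
$$\ker R_{k,d}(y)=H^0\big(E_y[ku](-d\infty)\big).$$

A degree zero bundle is trivial exactly when its twist by $-\infty$ has no nonzero section. It is bounded exactly when the same holds for its twist by $-(m+1)\infty$. In particular the sets
$$\Omega_k=\{y\in M:\ y\text{ is $k$-separated and }E_y[su]\text{ is bounded for }0\le s\le k\}$$
are open. They decrease with $k$.

For $k\ge1$ let $\Theta_k\subset M$ be the closed set where $R_{k,1}$ is not injective. Let $\Theta_0=\bigsqcup_{c\ne0}M_c$. For $y\in\Omega_k$, the bundle $E_y[ku]$ is nontrivial if and only if $y\in\Theta_k$.

The source of $R_{k,1}$ has dimension at most $r(m+kqn)$. So for $k\ge1$ the set $\Theta_k\cap M_c$ is cut out in $M_c$ by minors of degree at most
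$$2rkq\cdot r(m+kqn)\le m^3k^2q^2. \tag{5}$$

Put
$$Z_0=M,\qquad Z_k=\Theta_0\cap\dots\cap\Theta_{k-1},\qquad Y_k=\Omega_k\cap(Z_k\setminus Z_{k+1}).$$
Thus $Y_k$ consists of those $y\in\Omega_k$ for which $E_y[ku]$ is the first trivial bundle in the sequence $E_y,E_y[u],\dots$. It is locally closed and is a union of isomorphism classes. We must show that $Y_K=\emptyset$.

**Step 3: if $Y_{k+1}\ne\emptyset$, then $Y_k\ne\emptyset$ and $\delta(Y_{k+1})\le\delta(Y_k)$.**

For $y\in Y_{k+1}$, Lemma 6(a) shows that $E_y[u]$ is isomorphic to a member of $Y_k$. For bounded types $c,c'$, let $\Gamma_{c,c'}$ be the set of triples $(y,y',g)$ where $y\in Y_{k+1}\cap M_c$, $y'\in M_{c'}$, and $g:E_{y'}\to E_y[u]$ is an isomorphism of labelled connections.

Regard $g$ as an element of the fixed vector space $\operatorname{Hom}(E_{c'},E_c(qX))$. The conditions on the triple are:

* $\lambda(y')=\lambda(y)+u$;
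* $g$ is horizontal;
* $g$ has image in $E_y[u]$;
* $\det g\not\equiv0$.

These force $g$ to be an isomorphism, because both bundles have degree zero. The first three conditions are closed, by Lemma 6(c) for the third, and the last is open. Hence $\Gamma_{c,c'}$ is locally closed.

For fixed $y$, the element $g$ determines $y'$, and any bundle isomorphism $E_{c'}\to E_y[u]$ occurs. So the nonempty fibres of the projection $\mathrm{pr}_1$ to $y$ have dimension $g_{c'}$.

For fixed $y'$, the element $g$ determines $y$. As a map of generic fibres, $g$ carries $E_{y'}[-u]$ isomorphically onto $E_c$. So the fibres of the projection to $y'$ have dimension at most $g_c$. The image of this projection lies in $Y_k\cap M_{c'}$. Therefore
$$\dim\mathrm{pr}_1(\Gamma_{c,c'})+g_{c'}=\dim\Gamma_{c,c'}\le\dim(Y_k\cap M_{c'})+g_c .$$
The finitely many sets $\mathrm{pr}_1(\Gamma_{c,c'})$ cover $Y_{k+1}$, and the claim follows.

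**Step 4: if $Y_a,\dots,Y_b$ are nonempty and have the same value of $\delta$, then $Z_a$ has at least $b-a+1$ irreducible components.**

Let $d$ be the common value, and let $a\le k\le b$. Choose an irreducible component $T$ of $Y_k$ with $\delta(T)=d$, and an irreducible component $C_k$ of $Z_a$ containing $T$. Let $l$ be the largest index with $C_k\subset Z_l$. Then $a\le l\le k$.

The open subsets $C_k\cap\Omega_l$ and $C_k\setminus Z_{l+1}$ of $C_k$ are nonempty, the first because it contains $T$. Their intersection is dense in $C_k$ and lies in $Y_l$. Hence $\delta(C_k)\le\delta(Y_l)=d$.

It follows that $T$ is dense in $C_k$. So $C_k\subset Z_k$ and $l=k$. Thus $C_k$ determines $k$, and $C_a,\dots,C_b$ are distinct.

**Step 5: counting.** By Bézout's inequality [H], a subset of $\mathbb C^D$ defined by any number of polynomials of degree at most $\Delta$ has at most $\Delta^D$ irreducible components.

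Suppose $s\ge\max(a,Q)$. By (5), $Z_a\cap M_c$ is defined in $\mathbb A_c$ by equations of degree at most $s^5$. So the number of components of $Z_a$ is at most
$$Q\,s^{35m^3/36}\le s^{m^3-1}.$$
In the situation of Step 4 we obtain
$$b+1\le s+s^{m^3-1}\le s^{m^3}. \tag{6}$$

Suppose now that $Y_K\ne\emptyset$. By Step 3 and (4), the set $\{0,\dots,K\}$ splits into at most $(n-1)r^2+1\le nr^2-1$ consecutive intervals on which $\delta(Y_k)$ is constant. Apply (6) to these intervals in turn, starting with $s=Q$. This gives
$$K+1\le Q^{\,m^{3(nr^2-1)}}=K,$$
a contradiction. ∎

## 4. Proof of Theorem 1

We prove the bound $|\ell(\lambda)|\le N(r,n)$ for any fixed $\mathbb Q$-linear map $\ell:\mathbb C\to\mathbb R$ with $\ell(1)=1$. Theorem 1 is the case $\ell=\operatorname{Re}$.

Let $E$ be a realisation on the trivial bundle, with labelled exponents $\lambda\in\mathbb C^m$. Put $\beta=\ell(\lambda)\in\mathbb R^m$ and $B=\|\beta\|_\infty$. Suppose that $B>8Q^2K$. We construct another realisation on the trivial bundle for which this norm is at most $B-1$. By (3), iteration then proves the theorem.

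**Choice of direction.** By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le q\le Q$ and a vector $u\in\mathbb Z^m$ with
$$\|q\beta/B-u\|_\infty<\frac1{2m}. \tag{7}$$
Then $\|u\|_\infty=q$. For every $\varepsilon\in\{0,\pm1\}^m$ we have $|(q/B)\,\varepsilon\cdot\beta-\varepsilon\cdot u|<1/2$. Since $\varepsilon\cdot u$ is an integer,
$$\varepsilon\cdot u\ne0\quad\Longrightarrow\quad\frac{\varepsilon\cdot\beta}{\varepsilon\cdot u}>\frac B{2q}>4QK. \tag{8}$$

The coordinates of $\beta$ sum to $\deg E=0$. By (8), so do those of $u$.

If $u_{ji}\ne u_{jl}$, then (8) gives $|\beta_{ji}-\beta_{jl}|>4qK$. Since $\ell$ fixes the integers, $\lambda$ is $2K$-separated. So $E[-ku]$ is defined and has degree zero for $0\le k\le K$, and $\lambda-Ku$ is $K$-separated.

**Semistability.** Let $W\subset V$ be a differential submodule. By Lemma 6(b) there is $\varepsilon\in\{0,1\}^m$ such that
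$$\deg\big(W\cap E[-ku]\big)=\varepsilon\cdot\beta-k\,\varepsilon\cdot u\qquad(0\le k\le K).$$
For $k=0$ this is nonpositive, because $E$ is trivial. By (8), its sign does not change for $0\le k\le K$. Hence all these connections $E[-ku]$ are semistable.

**Descent.** Apply Proposition 7 to $E[-Ku]$. It gives $1\le k\le K$ such that the bundle $E[-ku]$ is trivial.

Consider a coordinate $\alpha$. If $u_\alpha\ne0$, then (8) gives
$$|\beta_\alpha-ku_\alpha|=|\beta_\alpha|-k|u_\alpha|\le B-1.$$
If $u_\alpha=0$, then (7) gives $|\beta_\alpha|<B/2\le B-1$. So $\|\beta-ku\|_\infty\le B-1$, as required. ∎

**Corollary 8.** Let $F$ be a number field or $\overline{\mathbb Q}$. Choose $\ell$ so that on $\overline{\mathbb Q}$ it is the average of the Galois conjugates over $\mathbb Q$. If $X$ and a Fuchsian system are defined over $F$, then the system is equivalent over $F(z)$ to a Fuchsian system with poles in $X$ and all $|\ell(\lambda)|\le N(r,n)$.

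*Proof.* Eigenbases can be taken over $\overline{\mathbb Q}$. By (7), $u_\alpha$ is the integer nearest to $q\ell(\lambda_\alpha)/B$, so conjugate exponents receive the same shift. Galois automorphisms carry eigenbases to eigenbases. By Lemma 6(a), $E[-ku]$ is therefore stable under $\operatorname{Gal}(\overline{\mathbb Q}/F)$. Its space of global sections then has a basis over $F$. So every step of the iteration is defined over $F$. ∎

## 5. Proof of Theorem 2

Take $\ell$ as in Corollary 8. After a Möbius transformation over $F$, assume that $\infty$ is an ordinary point of the system and is not in $X$. Let $P$ be the union of $X$ and the set of poles of $A$. We work at one point $a$ of each Galois orbit in $P$, over $F_a=F(a)$, and use conjugate data at the other points.

**Local data.** Let $L$ be the standard lattice at $a$. By Gérard and Levelt [GL], the point $a$ is regular singular if and only if
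$$L_a=L+\theta L+\dots+\theta^{r-1}L$$
is logarithmic. If this fails, answer no. Otherwise compute the exponents $\lambda_i$ of $L_a$.

The space $U$ of Section 2 has an $F_a$-form $U_a$, on which $\theta$ has characteristic polynomial
$$p_a(x)=\prod_i\big(x-\lambda_i+\lfloor\ell(\lambda_i)\rfloor\big)\in F_a[x].$$
By Lemma 5, for every integer $s>1+\max_i|\ell(\lambda_i)|$, the space $U_a$ maps isomorphically onto the kernel of $p_a(\theta)$ on $t^{-s}L_a/t^sL_a$. So we can compute the $F_a[\theta]$-module $U_a$, and the expansions of a basis to any order.

If $a\notin X$, we need a lattice on which the connection has no pole. By (2), it exists exactly when $\theta=0$ on $U_a$, and it is then the lattice generated by $U_a$. If it does not exist, answer no. Outside $P$ we must keep the standard lattice.

If $a\in X$, the logarithmic lattices over $F_a$ are given by (2). Here $(f_i)$ is a basis adapted to a composition series of $U_a$, and the weights $w_i$ are nonincreasing and constant on each composition factor. By Corollary 8 it suffices to consider $|w_i|\le N(r,n)$.

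**Parametrising composition series.** We construct finitely many polynomial matrices $T(\xi)$ over $F_a$ with the following properties. Whenever $\xi$ is $F_a$-rational and $\det T(\xi)\ne0$, the columns form a basis adapted to a composition series of $U_a$, whose dimensions depend only on $T$. Every composition series arises in this way.

Fix a decomposition of $U_a$ into indecomposable modules. A simple submodule of a finite length module over a principal ideal domain is the socle of an indecomposable direct summand. By Krull–Schmidt, it is therefore the image, under an automorphism, of the socle $S$ of one of the fixed summands.

For each such $S$, take a basis of $S$ followed by lifts, through a fixed linear section, of the bases constructed inductively for $U_a/S$. Apply to this basis a general element of the vector space $\operatorname{End}_{F_a[\theta]}(U_a)$. This gives the required matrices.

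**The test.** There are now finitely many choices of matrices $T$ and weights $w$. The degree of the resulting bundle $E$ is determined by $w$. Keep only the choices of degree zero. Expand all parameters in bases of the extensions $F_a/F$, so that they range over $F$.

The sections of $E(-\infty)$ are among the rational vectors that vanish at $\infty$ and have poles only in $P$, of computably bounded order. Within this finite-dimensional space, membership in the lattices (2) is a finite linear system. Its coefficients are computable rational functions of the parameters, regular where the matrices $T$ are invertible. The bundle $E$ is trivial exactly when this system has full column rank.

Since $F$-points are Zariski dense in affine space, this happens for some $F$-rational parameters if and only if some minor of the full column size is not identically zero. That can be checked.

If all such minors vanish for every choice, answer no. Otherwise choose parameters at which the matrices $T$ are invertible and one minor is nonzero. An $F$-basis of $H^0(E)$ gives the required transformation. ∎

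## 6. Proof of Theorem 3

Put $r=6k$. List the following $3k$ triples as $\tau_1,\dots,\tau_{3k}$:
$$(0,0,0);\qquad(i,0,i),\ (0,i,i)\quad(1\le i\le k);\qquad(i,i,i+1)\quad(1\le i<k).$$
Write $l^*=r+1-l$ and set $\tau_{l^*}=\tau_l$. Put $\xi_0=0$ and $\xi_i=2^{i-1}(\tfrac12+\sqrt{-1})$ for $i\ge1$.

Define upper bidiagonal matrices $A_1,\dots,A_n$ as follows.

* If $\tau_l=(p,p',p'')$, the $l$-th diagonal entries of $A_1,A_2,A_3$ are $\xi_p,\xi_{p'},-\xi_{p''}$.
* For $j>3$, the diagonal of $A_j$ is zero.
* All superdiagonal entries are $1$ for $j<n$, and $1-n$ for $j=n$.

Then $\sum A_j=0$. Let $\chi$ be the monodromy of this Fuchsian system.

Each $A_j$ has one Jordan block per eigenvalue, and its distinct eigenvalues do not differ by integers. By Lemma 5, $\theta$ has a single Jordan block on every nonzero $V^\mu$ at every pole.

The coordinate flag is a flag $W_1\subset\dots\subset W_r=V$ of differential submodules. Let $E$ be any realisation on the trivial bundle. Let $\lambda_{jl}$ be the exponent at $a_j$ of the line bundle $(W_l\cap E)/(W_{l-1}\cap E)$. It is congruent modulo $\mathbb Z$ to the $l$-th diagonal entry of $A_j$.

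**Within each congruence class, $\lambda_{jl}$ is nonincreasing in $l$.** Fix $j$ and choose an eigenbasis adapted to the flag. In the basis of $V^\mu$ given by Lemma 5, the operator $\theta-\mu$ is strictly upper triangular. It is a single Jordan block, so its superdiagonal entries are nonzero.

Hence, if $l<l'$ are consecutive indices in one class, the vector $(\theta-\lambda_{jl'})e_{l'}\in L_j$ has a nonzero coefficient at $t^{\lambda_{jl}-\lambda_{jl'}}e_l$. This forces $\lambda_{jl}-\lambda_{jl'}\ge0$.

**The inequalities are equalities.** Let $d_l=\sum_j\lambda_{jl}$ be the degree of the $l$-th line bundle. Subbundles of $E$ have nonpositive degree, and quotients have nonnegative degree. So for every $s\le3k$,
$$0\ge\sum_{l\le s}d_l\ge\sum_{l\le s}d_{l^*}\ge0 .$$
Therefore all $d_l$ vanish and $\lambda_{jl}=\lambda_{jl^*}$. Each congruence class of indices is preserved by $l\mapsto l^*$, which exchanges its first and last members. By monotonicity, $\lambda_{jl}$ is constant on each class.

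**Doubling.** Let $x_i,y_i,z_i$ be the exponents at $a_1,a_2,a_3$ congruent to $\xi_i,\xi_i,-\xi_i$ respectively. At every other pole there is only one exponent. Since all $d_l$ vanish, the sum $x_p+y_{p'}+z_{p''}$ is the same for all listed triples. Comparison with $(0,0,0)$ gives
$$x_i-x_0=y_i-y_0=-(z_i-z_0),\qquad x_{i+1}-x_0=2(x_i-x_0).$$
Now $\operatorname{Re}(x_1-x_0)\in\frac12+\mathbb Z$. Hence $|\operatorname{Re}(x_k-x_0)|\ge2^{k-2}$, and one of $x_0,x_k$ has real part of absolute value at least $2^{k-3}$. ∎

## 7. Proof of Theorem 4

We need a weak form of Bolibruch's permutation lemma (compare [GS, Proposition 4.1.2]).

**Lemma 9.** Let $E$ be a bundle on $\mathbb P^1$ with all $c_i\ge0$, and let $(e_i)$ be a basis of its completed stalk at $a_1$. There are integers $v_i\ge0$ with sum $\deg E$ such that replacing each $e_i$ by $t^{v_i}e_i$ gives a trivial bundle.

*Proof.* The hypothesis says that $h^1(E(-\infty))=0$. If $\deg E=0$, then $E$ is trivial. Otherwise $E(-\infty)$ has a section that does not vanish at $a_1$. For some $i$, its $e_i$-coordinate is nonzero at $a_1$. Replacing $e_i$ by $te_i$ lowers both $h^0(E(-\infty))$ and the degree by one. By Riemann–Roch, $h^1(E(-\infty))$ remains zero. Now use induction on the degree. ∎

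We use the correspondence (2) with $\ell=\operatorname{Re}$. The implication (1)⇒(2) of the theorem is clear.

**(2)⇒(3).** Split each integer filtration into generalised eigenspaces of $\theta$. On the part with eigenvalue $\mu$, replace the weight $w$ by $w+\operatorname{Re}\mu$. Then $\operatorname{wt}(W)=\deg(W\cap E)$ for every subrepresentation $W$. Subtracting the slope of $E$ from all weights at $a_1$ gives a semistable weighting. The associated graded space at $a_1$ is unchanged as a $\theta$-module, so $G_1$ is diagonalisable on it.

**(3)⇒(1).** Choose a maximal chain $0=W_0\subset\dots\subset W_s=\mathbb C^r$ of subrepresentations of weight zero. Weight is additive in exact sequences and takes only finitely many values. So there is $\eta>0$ such that every proper nonzero subrepresentation of every $W_p/W_{p-1}$ has weight at most $-\eta$.

For large $T>0$, replace each weight $b$ by $\lfloor Tb\rfloor$. This defines a realisation $E$. The degree of the bundle induced on any subquotient $W$ differs from $T\operatorname{wt}(W)$ by at most $m$.

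Let $E_p$ be the connection induced on $W_p/W_{p-1}$. Then $|\deg E_p|\le m$, while its proper nonzero invariant subbundles have degree at most $m-T\eta$. For large $T$ it is therefore semistable. By the Gantz–Steer bound, its splitting type lies in $[-2m,2m]$. Add $2m$ to all weights at $a_1$. Each $E_p$ now has nonnegative splitting type and degree at most $4mr$.

Two filtrations of a vector space always have a common adapted basis. So at $a_1$ we can choose a basis $(f_i)$ of $U$, consisting of generalised eigenvectors of $\theta$, which is adapted both to $F_1$ and to the chain $(W_p)$. Let $\mu_i$ be the eigenvalues and $w_i$ the integer weights. Diagonalisability on the graded space gives
$$\theta f_i=\mu_if_i+\sum_{l:\,w_l>w_i}\gamma_{li}f_l$$
with constants $\gamma_{li}$. Take $T$ so large that distinct weights at $a_1$ differ by more than $4mr$.

Apply Lemma 9 to each $E_p$, with the basis induced by the vectors $t^{-w_i}f_i$. We obtain integers $0\le v_i\le4mr$. Let $E'$ be the bundle whose lattice at $a_1$ has basis $e_i'=t^{v_i-w_i}f_i$ and which equals $E$ elsewhere. It is an iterated extension of trivial bundles, hence trivial. Moreover,
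$$\theta e_i'=(\mu_i+w_i-v_i)e_i'+\sum_{l:\,w_l>w_i}\gamma_{li}\,t^{(w_l-v_l)-(w_i-v_i)}e_l' .$$
All powers of $t$ in the sum are positive. So $E'$ is logarithmic at $a_1$, with diagonal residue. ∎

## 8. Curves of any genus

On a compact Riemann surface $C$, the natural analogue of a Fuchsian system is a logarithmic connection on a semistable *bundle* of degree zero. Irreducible representations have such realisations [EV], but reducible ones need not [EH].

**Theorem 10.** For each $C$, each finite nonempty $X\subset C$ and each $r$, there is a constant $N$ with the following property. If a rank $r$ representation of $\pi_1(C\setminus X)$ has a realisation on a semistable bundle of degree zero, then it has one whose exponents satisfy $|\operatorname{Re}\lambda|\le N$.

*Proof.* Fix local parameters at the points of $X$. Lemmas 5 and 6 are local and apply unchanged. By Nitsure [Ni], there is a family over a base of finite type containing every semistable logarithmic connection of rank $r$ and degree zero. Label the exponents by passing to a finite cover, and call the reduced base $M$.

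Fix $u$ as in Section 3. On the $k$-separated open subset of $M$, Lemma 6(c) describes
$$E_y[ku]/E_y(-kqX)\subset E_y(kqX)/E_y(-kqX)$$
as the kernel of a vector bundle map of constant rank. So the bundles $E_y[ku]$ form a family there. Semistability of bundles is an open condition. Hence the set of $k$-separated $y$ for which $E_y[ku]$ is a semistable bundle is open. Let $\Theta_k$ be its complement in $M$.

Since $M$ is Noetherian, $\Theta_0\cap\dots\cap\Theta_{K'-1}\subset\Theta_{K'}$ for all large $K'$. Choose one $K'$ that works for the finitely many possible $u$. This proves Proposition 7 with $K'$ in place of $K$ and "semistable bundle" in place of "trivial bundle".

Apart from Proposition 7, Section 4 uses only that $E$ has degree zero and has no subbundle of positive degree. It therefore gives the theorem with $N=8Q^2K'$. ∎
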